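\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\CP}{\mathcal P}
\newcommand{\USL}{\mathcal U_q(\mathfrak{sl}(2,\BR))}
\newcommand{\hb}{\tfrac{ib}{2}}
\renewcommand{\Re}{\operatorname{Re}}
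\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CGC}[1]{\bigl[\begin{smallmatrix}#1&\al_2&\al_1\\ x_3&x_2&x_1\end{smallmatrix}\bigr]}

\begin{document}

\title[An elementary proof of the Clebsch-Gordan decomposition]
{An elementary proof of the Clebsch-Gordan decomposition for a continuous
series of representations of $\USL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponsot and Teschner decomposed the tensor product of two representations from
a continuous series of $\USL$ by means of an explicit unitary integral
transformation. We give a short proof of their theorem, including the kernel,
the measure and the action on test functions. The intertwining relation for the
generator $E$ is a first order difference equation in the weight. It carries
unitarity from infinite weight, where the kernel reduces to one residue, to all
weights. The residue is treated by two telescoping identities. Neither the
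Casimir operator nor any integral identity for the quantum dilogarithm is
taken as input.
\end{abstract}

\maketitle

\section{Introduction}

The quantum group $\USL$, $q=e^{\pi ib^2}$, has a continuous series of
representations $\CP_\al$ which is self-dual under $b\to b^{-1}$ and is closely
tied to Liouville theory \cite{Sch,Fa,PT0}. The main theorem of Ponsot and
Teschner \cite[Theorem 2]{PT} says that this series is closed under tensor
products, and gives the decomposition as an explicit unitary integral
transformation. Their construction of Racah-Wigner coefficients, which we do not
revisit, rests on it. The original proof analyses all distributional
eigenfunctions of the Casimir operator on $\CP_{\al_2}\ot\CP_{\al_1}$ and
expresses them through b-hypergeometric functions.

The shortest proofs known to us are those of Nidaiev and Teschner \cite{NT} and
of Derkachov and Faddeev \cite{DF}; see also \cite{Ip}, and \cite{SS1} for higher
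rank. They have three parts. First, a chain of conjugations by quantum
dilogarithms turns the Casimir into the length operator of quantum
Teichm\"uller theory. Second, one applies Kashaev's eigenfunction expansion for
that operator \cite{Ka}. This expansion is derived at the level of distributions
in \cite{Ka,DF}. It is proved in Hilbert space by Faddeev and Takhtajan
\cite{FT}, using Jost solutions and the resolvent, and by Schrader and Shapiro
\cite{SS2}, using Baxter operators and integral identities. Third, further
integral identities identify the resulting operator with the kernel of
\cite{PT}.

We work with that kernel from the start. For each eigenvalue $e^{-\pi b\ka}$ of
the generator $K$ it defines a transformation $A_\ka$ of functions of one
variable. The proof consists of three observations.
\begin{enumerate}
\item As $\ka\to-\infty$ the kernel of $A_\ka$ tends to a single residue, which
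is Kashaev's kernel up to factors of modulus one.
\item The intertwining relation for $E$ is a first order difference equation in
$\ka$, whose coefficient is a positive operator. By Liouville's theorem $A_\ka$
then differs from $A_{-\infty}$ by unitary factors. Positivity is all that one
needs to know about this operator.
\item Kashaev's transformation is unitary. Isometry and surjectivity each follow
by integrating an exact difference around a strip.
\end{enumerate}
The first two replace the first and third parts of the earlier proofs. The
difference equation has to be checked in any case, and it also shows that test
functions are mapped to test functions. The last observation replaces the second
part and is proved here in full. Apart from textbook analysis we use only the
elementary properties (S1)--(S4) of the double sine function $S_b$ listed in
Appendix B.

Several ideas are borrowed. That Kashaev's kernel governs the problem was
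discovered in \cite{NT,DF}. Describing the co-product of $E$ by the quantum
dilogarithm of a positive operator is familiar from \cite{Wo,FK,NT}. The
difference equations of the kernel appear in \cite{PT,DF}. Periodicity combined
with Liouville's theorem is a standard uniqueness argument, used for instance in
\cite[Appendix A]{PT}. Contour shifts of Christoffel-Darboux type are used to
compute scalar products in \cite[Section 4.1]{PT} and in \cite{R2}. What we
believe to be new is the passage from $\ka=-\infty$ to finite $\ka$, and the
proof of Kashaev's theorem in Appendix A.

Section 2 fixes notation and solves the difference equation in abstract form.
Section 3 recalls the representations. The theorem is stated and proved in
Section 4, with the limiting transformation deferred to Appendix A. Appendix B
lists the facts about special functions.

\section{Preliminaries}

Throughout, $0<b<1$, $Q=b+b^{-1}$ and $q^a=e^{\pi ib^2a}$. We do not need $b$ to
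be irrational. Since $b<Q/2$, we can fix a number $\eta$ with
\begin{equation}\label{eta}
0<\eta<b/8,\qquad b+2\eta<Q/2 .
\end{equation}
The second condition is the same as $b+4\eta<b^{-1}$.

\subsection{Finite difference operators and Fourier-transformation}

We write
\[
T_x^{ia}f(x)=f(x+ia),\qquad
\tilde f(\om)=\int_\BR dx\;e^{-2\pi i\om x}f(x).
\]
Strips are horizontal and of finite width. Decay in a strip means decay as the
real part tends to $\pm\infty$, uniformly in the imaginary part. The transpose
$W^t$ of an operator on $L^2(\BR)$ refers to the bilinear form
$\int_\BR du\,h_1(u)h_2(u)$. It is unitary if $W$ is.

\subsection{A lemma from complex analysis}

Let $g$ be the quantum dilogarithm defined in \eqref{gdef}. It is holomorphic
without zeros for $|\Im x|<Q/2$, has modulus one on $\BR$, and tends to $1$ as
$\Re x\to-\infty$. In closed substrips it satisfies
\begin{equation}\label{g}
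g(x+\hb)=(1+e^{2\pi bx})\,g(x-\hb),\qquad
|g(x)|^{\pm1}\le C\bigl(1+e^{2\pi|\Im x|\Re x}\bigr).
\end{equation}
Given a self-adjoint operator $L\ge0$ in a Hilbert space $\mathcal H$, put
\[
W_\ka=g\bigl(\ka+\tfrac1{2\pi b}\log L\bigr),\qquad\text{with }W_\ka=1
\text{ on }\ker L .
\]
For real $\ka$ these operators are unitary and strongly continuous in $\ka$, and
they tend strongly to $1$ as $\ka\to-\infty$.

\begin{lem}\label{liouville}
Let $\ka\mapsto v_\ka\in\mathcal H$ be continuous for $|\Im\ka|\le b/2$ and
holomorphic inside, with $\|v_\ka\|\le Ce^{\pi|\ka|/b}$. Suppose that for real
$\ka$ the vector $v_{\ka-ib/2}$ lies in the domain of $L$ and
\begin{equation}\label{vrec}
v_{\ka+ib/2}=(1+e^{2\pi b\ka}L)\,v_{\ka-ib/2}.
\end{equation}
If $v_\ka\to v_{-\infty}$ as $\ka\to-\infty$ along $\BR$, then
$v_\ka=W_\ka v_{-\infty}$ for all real $\ka$.
\end{lem}

\begin{proof}
Let $P$ be the spectral projection of $L$ for a bounded interval $[0,N]$. By
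\eqref{g}, the operator $W_\ka^{-1}P$ is bounded and holomorphic in the strip,
with norm $O(e^{\pi b|\ka|})$. By \eqref{g} and \eqref{vrec}, the function
$W_\ka^{-1}Pv_\ka$ takes the same values on the two edges. By Morera's theorem
it is therefore a holomorphic function of
$\zeta=e^{2\pi\ka/b}\in\BC\setminus\{0\}$. It is $O(e^{\pi Q|\ka|})$ and
$Q<2/b$, so it is $o(|\zeta|)$ at infinity and $o(|\zeta|^{-1})$ at zero. Hence
it is constant, and $\ka\to-\infty$ shows that the constant is $Pv_{-\infty}$.
Now let $N\to\infty$.
\end{proof}

\section{A class of representations of $\USL$}

The Hopf algebra $\USL$ has generators $E,F,K^{\pm1}$, with
\begin{gather*}
KE=qEK,\qquad KF=q^{-1}FK,\qquad [E,F]=-\frac{K^2-K^{-2}}{q-q^{-1}},\\
\De(K)=K\ot K,\qquad \De(X)=X\ot K+K^{-1}\ot X\quad(X=E,F).
\end{gather*}
Let $\al=\frac Q2+is$, $s\in\BR$. The space $\CP_\al$ consists of the entire
functions $f$ whose Fourier-transform is meromorphic in $\BC$, decays faster
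than any exponential in every strip, and has poles at most at
\begin{equation}\label{poles}
\om=\pm i(Q-\al+nb+mb^{-1})=\pm\bigl(s+i(\tfrac Q2+nb+mb^{-1})\bigr),
\qquad n,m\in\BZ^{\ge0}.
\end{equation}
The order of a pole is at most the number of its labels $(n,m)$. The conditions
on decay and order are left implicit in \cite{PT}; compare
\cite[Appendix B]{BT}. The space $\CP_\al$ contains the Hermite functions, so it
is dense in $L^2(\BR)$. Shifting the contour in the Fourier inversion formula
shows that in every strip
\begin{equation}\label{decay}
f(x)=O(e^{-2\pi a|x|})\qquad\text{for all }a<Q/2 .
\end{equation}

Let $(Jf)(x)=f(-x)$. The representation $\pi_\al$ of \cite{PT} can be written as
\begin{equation}\label{rep}
\begin{gathered}
\pi_\al(E)=\frac{e^{2\pi bx}}{2\sin\pi b^2}
\Bigl(q^{\frac12}e^{\pi bs}\,T_x^{\frac{ib}2}
+q^{-\frac12}e^{-\pi bs}\,T_x^{-\frac{ib}2}\Bigr),\\
\pi_\al(F)=-J\pi_\al(E)J,\qquad \pi_\al(K)=T_x^{\frac{ib}2}.
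\end{gathered}
\end{equation}
After Fourier-transformation $K$ is multiplication by $e^{-\pi b\om}$, and
\begin{equation}\label{EFT}
\widetilde{Ef}(\om-\hb)=\frac{\cosh\pi b(\om-s)}{\sin\pi b^2}\;\tilde f(\om+\hb).
\end{equation}
The zeros of the $\cosh$ cancel the poles that the shift moves out of the list
\eqref{poles}. Thus the generators preserve $\CP_\al$.

\begin{rem}
Multiplication of $\tilde f$ by the unimodular function $S_b(\al-i\om)$ turns
$K$ and $2\sin(\pi b^2)E$ into the Weyl pair $e^{-\pi b\om}$, $T_\om^{ib}$. This
is why $\pi_\al$ is irreducible as an operator representation on $L^2(\BR)$
\cite{Sch,PT}.
\end{rem}

\section{The Clebsch-Gordan decomposition of tensor products}

Fix $\al_j=\frac Q2+is_j$, $s_j\in\BR$, for $j=1,2$. Let
$\pi_{21}=(\pi_{\al_2}\ot\pi_{\al_1})\circ\De$ act on functions
$f(x_2,x_1)\in\CP_{\al_2}\ot\CP_{\al_1}$. We identify
$\BS=\frac Q2+i\BR^+$ with $\BR^+$ through $\al_3=\frac Q2+is$, and give it the
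measure
\begin{equation}\label{mu}
d\mu=|S_b(2\al_3)|^2\,ds=4\sinh(2\pi bs)\sinh(2\pi s/b)\,ds .
\end{equation}

\begin{defn}[\cite{PT}]
With $\De_\al=\al(Q-\al)$, the regularized Clebsch-Gordan kernel is
\begin{equation}\label{kernel}
\CGC{Q-\al_3}_\ep=e^{-\frac{\pi i}2(\De_{\al_3}-\De_{\al_2}-\De_{\al_1})}
\prod_{1\le l<j\le3}\frac{S_b(y_{jl}+\ep)}{S_b(y_{jl}+\be_{jl}+\ep)},
\end{equation}
where
\[
\begin{aligned}
y_{32}&=i(x_3-x_2)-\tfrac12(\al_3+\al_2-Q),&\qquad\be_{32}&=\al_2+\al_3-\al_1,\\
y_{31}&=i(x_1-x_3)-\tfrac12(\al_3+\al_1-Q),&\be_{31}&=\al_3+\al_1-\al_2,\\
y_{21}&=i(x_1-x_2)-\tfrac12(\al_2+\al_1-2\al_3),&\be_{21}&=\al_2+\al_1-\al_3.
\end{aligned}
\]
For $f\in\CP_{\al_2}\ot\CP_{\al_1}$ put
\begin{equation}\label{Ff}
\bigl(\Pi_{21}(\al_3)f\bigr)(x_3)=F_f(\al_3,x_3)=\lim_{\ep\downarrow0}
\int_{\BR^2}dx_2\,dx_1\;\CGC{\al_3}_\ep\,f(x_2,x_1).
\end{equation}
\end{defn}

\begin{thm}[Ponsot-Teschner]\label{main}
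There is a decomposition
\[
\pi_{\al_2}\ot\pi_{\al_1}\;\simeq\;\int_\BS^\oplus d\mu(\al_3)\;\pi_{\al_3},
\]
which is realized by \eqref{Ff} as follows.
\begin{itemize}
\item[(i)] The map $f\mapsto F_f$ extends to a unitary operator $\CC_{21}$ from
$L^2(\BR\times\BR)$ onto $L^2(\BS\times\BR,d\mu\,dx_3)$.
\item[(ii)] For every $\al_3\in\BS$, $\Pi_{21}(\al_3)$ maps
$\CP_{\al_2}\ot\CP_{\al_1}$ into $\CP_{\al_3}$, and
\[
\Pi_{21}(\al_3)\,\pi_{21}(X)=\pi_{\al_3}(X)\,\Pi_{21}(\al_3),\qquad X\in\USL .
\]
\end{itemize}
\end{thm}

We first diagonalize $K$ and prove two lemmas on the resulting kernel. Part (i)
is deduced from them in Section \ref{unit}, and part (ii) in Section \ref{inter}.

\subsection{The kernel at fixed weight}

Put $\de=s_1-s_2$, $\si=s_1+s_2$, and use the coordinates
\[
x=x_2+\tfrac12s_2,\qquad u=x_1-x_2-\tfrac12\si,\qquad t=x_3-x+\tfrac12s .
\]
At $\ep=0$ the kernel in \eqref{Ff} equals $\nu\,k(t,u)$. Here $\nu$ is the
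exponential in \eqref{kernel}, which has modulus one, and
\[
k(t,u)=D_{-\de-s}(t)\,D_{\de-s}(u+s-t)\,D_{\si+s}(u-s),\qquad
D_a(z)=\frac{S_b(iz)}{S_b(\frac Q2+i(z+a))}.
\]
For real $a$ the only pole of $D_a$ in $-Q/2<\Im z<b$ is a simple one at $z=0$,
with residue $1/\bigl(2\pi i\,S_b(\frac Q2+ia)\bigr)$. By (S2) and (S4),
\begin{equation}\label{D}
D_a(z-ib)=\frac{i\sinh\pi bz}{\cosh\pi b(z+a-\frac{ib}2)}\,D_a(z),\qquad
D_a(z)=O\bigl(e^{-\pi(\frac Q2-\Im a)|z|}\bigr).
\end{equation}
The bound holds in strips, away from the poles, locally uniformly in $a\in\BC$.

Let $\Sigma$ be the strip $-b-\eta\le\Im u\le0$. For $|\Im\ka|<Q/2$ and
$u\in\Sigma\setminus\BR$ define
\begin{equation}\label{Phi}
\Phi_\ka(u,s)=\int dt\;e^{-2\pi i\ka t}\,k(t,u),\qquad
(A_\ka h)(s)=\int_{\BR-i\eta}du\;\Phi_\ka(u,s)\,h(u),
\end{equation}
where $t$ runs over any horizontal line with $\Im u<\Im t<0$.

In \eqref{Ff} we may move $x_2$ to $\BR+i\eta/2$ and $x_1$ to $\BR-i\eta/2$
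without meeting a pole, and then set $\ep=0$. By \eqref{decay} and \eqref{D} the
integrand is now absolutely integrable in $x_3,x_2,x_1$. The Fourier-transform
of $F_f$ in $x_3$ is therefore
\begin{equation}\label{fibre}
\tilde F_f(\al_3,\ka)=\nu\,e^{\pi i\ka s}\,(A_\ka f_\ka)(s),\qquad
f_\ka(u)=\int_\BR dx\;e^{-2\pi i\ka x}
f\bigl(x-\tfrac{s_2}2,\,x+u+\tfrac{s_1}2\bigr).
\end{equation}

The first lemma describes the limit $\ka\to-\infty$. Define
\begin{gather}
\Phi_{-\infty}(u,s)=\frac{S_b(i(u+s))\,S_b(i(u-s))}
{S_b(\frac Q2-i(s+\de))\,S_b(\frac Q2+i(u+\de))\,S_b(\frac Q2+i(u+\si))},
\label{limit}\\
w_\ka(u)=(1+|\Re u|)\,e^{-\pi Q|\Re u|}\bigl(1+e^{2\pi\Im\ka\,\Re u}\bigr).\notag
\end{gather}

\begin{lem}\label{residue}
One has $\Phi_\ka=\Phi_{-\infty}+e^{2\pi\eta\ka}R_\ka$, with $R_\ka$ holomorphic
in $\ka$. Let $\ka$ range over a closed substrip of $|\Im\ka|<Q/2$, and let
$\Theta$ stand for $\Phi_{-\infty}$ or $R_\ka$. Then, with bounds uniform in
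$\ka$,
\begin{itemize}
\item[(a)] $|\Theta(u,s)|\le Cw_\ka(u)$ for bounded real $s$ and $u\in\Sigma$
with $|u\pm s|\ge\eta$;
\item[(b)] $(u^2-s^2)\,\Theta(u,s)$ is holomorphic and locally bounded in a
complex neighborhood of $\Sigma\times\BR$.
\end{itemize}
\end{lem}

\begin{proof}
Move the $t$-contour in \eqref{Phi} up to $\BR+i\eta$. By \eqref{eta} only the
pole $t=0$ is crossed. It contributes
$D_{\de-s}(u+s)D_{\si+s}(u-s)/S_b(\frac Q2-i(s+\de))$. This is \eqref{limit},
and it satisfies (a) and (b) by the properties of $D_a$. The remaining integral
gives
\[
R_\ka(u,s)=D_{\si+s}(u-s)\int_\BR dt\;e^{-2\pi i\ka t}\,
D_{-\de-s}(t+i\eta)\,D_{\de-s}(u+s-t-i\eta).
\]
For $(u,s)$ near $\Sigma\times\BR$ this integrand stays away from its poles and
decays exponentially, which proves (b). For real $s$ it is bounded by
\[
C\exp\bigl(2\pi t\Im\ka-\tfrac{\pi Q}2(|t|+|\Re u-t|)\bigr).
\]
The exponent is linear between $t=0$ and $t=\Re u$, and falls off at a fixed
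positive rate outside that interval. This proves (a).
\end{proof}

The second lemma is the intertwining relation for $E$ at the level of kernels.
Put
\begin{equation}\label{L}
\begin{gathered}
L=e^{2\pi bu}+c(u-\hb)\,T_u^{-ib},\\
c(u)=e^{-2\pi bs_2}+e^{2\pi b(u+s_1)}=2e^{\pi b(u+\de)}\cosh\pi b(u+\si).
\end{gathered}
\end{equation}
Note that $L$ depends neither on $s$ nor on $\ka$.

\begin{lem}\label{recursion}
For real $\ka$ and $-\eta\le\Im u<0$,
\begin{equation}\label{rec}
(1+e^{2\pi b(\ka-s)})\,\Phi_{\ka+ib/2}=(1+e^{2\pi b\ka}L)\,\Phi_{\ka-ib/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $k_0(t)=(e^{2\pi bt}-1)\,k(t,u)$, and abbreviate
\begin{gather*}
M=-i\,D_{-\de-s}(t)\,D_{\de-s}(u+s-t-ib)\,D_{\si+s}(u-s),\\
z_1=q^{-\frac12}e^{\pi b(2u-s+\de)},\qquad
z_2=q^{\frac12}e^{\pi b(2t-s-\de)},\qquad
z_3=q^{-\frac12}e^{\pi b(s+\de)}.
\end{gather*}
Applying \eqref{D} to the second, third and first factor of $k$ respectively, we
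find
\begin{align*}
(e^{2\pi bu}-e^{2\pi b(t-s)})\,k(t,u)&=M(z_1+z_2),\\
c(u-\hb)\,k(t,u-ib)&=M(z_3-z_1),\\
q^{-1}k_0(t+ib)&=M(z_2+z_3).
\end{align*}
Hence $Lk=e^{2\pi b(t-s)}k+q^{-1}k_0(t+ib)$. Integrate this against
$e^{-2\pi i(\ka-ib/2)t}$ along the contour in \eqref{Phi}. Since $k_0$ has no
pole at $t=0$, the contour in the last term can be shifted by $-ib$. The result
is
\[
L\Phi_{\ka-ib/2}=e^{-2\pi bs}\,\Phi_{\ka+ib/2}
+e^{-2\pi b\ka}\bigl(\Phi_{\ka+ib/2}-\Phi_{\ka-ib/2}\bigr),
\]
which is \eqref{rec}.
\end{proof}

\subsection{Unitarity}\label{unit}

Let $\CA$ be the space of functions that are continuous and exponentially
decaying in the strip $-\eta\le\Im u\le0$ and holomorphic inside. Restriction to
$\BR$ makes it a dense subspace of $L^2(\BR)$. Define $A_{-\infty}$ on $\CA$ as
in \eqref{Phi}, with the kernel \eqref{limit}. The three factors in the
denominator of \eqref{limit} have modulus one for real $u,s$, and by (S1) and
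(S4) their reciprocals are bounded in this strip. The numerator is the kernel of
Proposition \ref{kashaev} in Appendix A. So $A_{-\infty}$ extends to a unitary
operator from $L^2(\BR)$ onto $L^2(\BR^+,d\mu)$.

Next let $\cD\subset L^2(\BR)$ be the dense space of functions $h$, continuous
for $-b\le\Im u\le0$ and holomorphic inside, such that
$(1+e^{2\pi b\Re u})h(u)$ decays exponentially. For $h\in\cD$, a shift of the
contour by $ib/2$ in the second term of $L$ gives
\[
\int_\BR du\;\overline{h(u)}\,Lh(u)=
\int_\BR du\;\Bigl(e^{2\pi bu}|h(u)|^2+c(u)\,|h(u-\hb)|^2\Bigr)\ge0 .
\]
A densely defined nonnegative operator has a nonnegative self-adjoint extension
(Friedrichs, \cite[Theorem X.23]{RS}). Denote it again by $L$, and let $W_\ka$
be the operators associated with it in Section 2.

\begin{propn}\label{transport}
For real $\ka$ one has, on $\CA$,
\[
A_\ka=g(\ka-s)^{-1}\,A_{-\infty}\,W_\ka^t .
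\]
In particular the $A_\ka$ extend to a strongly continuous family of unitary
operators from $L^2(\BR)$ onto $L^2(\BR^+,d\mu)$.
\end{propn}

\begin{proof}
Fix $\psi\in C_c^\infty(0,\infty)$. For $|\Im\ka|\le b/2$ and
$u\in\Sigma\setminus\BR$ form the wave packets
\[
v_\ka(u)=\int d\mu(s)\,\psi(s)\,g(\ka-s)\,\Phi_\ka(u,s),\qquad
v_{-\infty}(u)=\int d\mu(s)\,\psi(s)\,\Phi_{-\infty}(u,s).
\]
We check that their boundary values on $\BR$ satisfy the hypotheses of Lemma
\ref{liouville}.

Let $\Theta$ be as in Lemma \ref{residue}, and let $\chi$ be a $C^1$ function
supported in $\operatorname{supp}\psi$. Then $\int ds\,\chi(s)\Theta(u,s)$
extends continuously to all $u\in\Sigma$, and
\begin{equation}\label{smear}
\Bigl|\int ds\;\chi(s)\,\Theta(u,s)\Bigr|\le C\,\|\chi\|_{C^1}\,w_\ka(u).
\end{equation}
For large $|u|$ this follows from (a). For bounded $u$ it follows from (b) by
one integration by parts, since
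\[
\frac1{u^2-s^2}=-\frac1{2s}\,\partial_s\bigl(\log(u+s)+\log(u-s)\bigr)
\]
and $u\mapsto\log(u\pm\,\cdot\,)$ is continuous from the closed lower half plane
to $L^1_{\rm loc}(\BR)$. The resulting expressions are holomorphic in $\ka$.

By \eqref{g} and Cauchy's estimate, the $C^1$ norm of $g(\ka-\,\cdot\,)$ on
$\operatorname{supp}\psi$ is $O(e^{\pi(b+\eta)|\ka|})$, and that of
$g(\ka-\,\cdot\,)-1$ tends to zero as $\ka\to-\infty$. Lemma \ref{residue} and
\eqref{smear} now give
\begin{equation}\label{vbound}
|v_\ka(u)|\le Ce^{\pi(b+3\eta)|\ka|}\,w_\ka(u)\quad(u\in\Sigma),\qquad
\lim_{\ka\to-\infty}\|v_\ka-v_{-\infty}\|_{L^2(\BR)}=0 .
\end{equation}
So $v_\ka$ is an $L^2(\BR)$-valued function, continuous in the strip and
holomorphic inside. It has the required growth because $b+3\eta<b^{-1}$. As
$Q>2b$, the bound \eqref{vbound} also shows that $v_{\ka-ib/2}\in\cD$ for real
$\ka$. Finally, \eqref{g} and \eqref{rec} give \eqref{vrec} for
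$-\eta\le\Im u<0$, and hence for real $u$ by continuity.

Thus $v_\ka=W_\ka v_{-\infty}$ for real $\ka$. For $h\in\CA$, Fubini's theorem
and a shift of the contour from $\BR-i\eta$ to $\BR$ give
\[
\int d\mu\;\psi\,g(\ka-s)\,A_\ka h=\int_\BR du\;v_\ka\,h,\qquad
\int d\mu\;\psi\,A_{-\infty}h=\int_\BR du\;v_{-\infty}\,h .
\]
The second identity extends by continuity to all $h\in L^2(\BR)$. Therefore
\[
\int d\mu\;\psi\,g(\ka-s)\,A_\ka h=\int_\BR du\;v_{-\infty}\,W_\ka^th
=\int d\mu\;\psi\,A_{-\infty}W_\ka^th .
\]
Since $\psi$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For real $\ka$ we have $f_\ka\in\CA$ by \eqref{decay}. So \eqref{fibre} exhibits
$f\mapsto F_f$ as a composition of four unitary maps: the partial
Fourier-transformation $f\mapsto f_\ka(u)$, the direct integral of the $A_\ka$
over $\ka\in\BR$, multiplication by $\nu e^{\pi i\ka s}$, and the inverse
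Fourier-transformation from $\ka$ to $x_3$.
\end{proof}

\subsection{Intertwining property}\label{inter}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $\al_3$ and drop it from the notation. Write $Xf$ for $\pi_{21}(X)f$. By
\eqref{decay}, $f_\ka(u)$ is entire in $u$ and holomorphic for $|\Im\ka|<Q/2$.
Shifting the $x$-contour shows that in closed substrips it decays faster than
any exponential in $\ka$, uniformly for $u$ in any strip. By \eqref{fibre} and
Lemma \ref{residue}(a), $\tilde F_f(\ka)$ is holomorphic for $|\Im\ka|<Q/2$ and
has the same decay.

We have $\pi_{21}(K)=T_x^{ib/2}$ in the coordinates $(x,u)$, so that
$\tilde F_{Kf}=e^{-\pi b\ka}\tilde F_f$. Likewise \eqref{rep} gives
\[
\pi_{21}(E)=\frac{e^{2\pi bx}}{2\sin\pi b^2}
\Bigl(q^{\frac12}\,T_x^{\frac{ib}2}+q^{-\frac12}\,T_x^{-\frac{ib}2}L^t\Bigr),
\qquad L^t=e^{2\pi bu}+c(u+\hb)\,T_u^{ib}.
\]
For real $\ka$ this means that
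\[
(Ef)_{\ka-ib/2}=\frac{e^{-\pi b\ka}}{2\sin\pi b^2}\,
(1+e^{2\pi b\ka}L^t)\,f_{\ka+ib/2}.
\]
Insert this into \eqref{fibre}. Moving the $u$-contour down by $ib$ in the term
with $T_u^{ib}$ replaces $L^t$ by the difference operator \eqref{L} acting on
$\Phi_{\ka-ib/2}$. This is allowed because $f_{\ka+ib/2}$ is bounded in strips
and $(1+e^{2\pi b\Re u})w_{\ka-ib/2}(u)$ decays exponentially. Then \eqref{rec}
yields
\begin{equation}\label{Eint}
\tilde F_{Ef}(\ka-\hb)=\frac{\cosh\pi b(\ka-s)}{\sin\pi b^2}\;\tilde F_f(\ka+\hb).
\end{equation}
By \eqref{EFT}, the intertwining relations for $K$ and $E$ will follow once we
know that $F_f\in\CP_{\al_3}$.

To see this, read \eqref{Eint} as
\[
\tilde F_f(\ka)=\frac{\sin\pi b^2}{\cosh\pi b(\ka-s-\frac{ib}2)}\;
\tilde F_{Ef}(\ka-ib).
\]
Since $Ef$ again lies in $\CP_{\al_2}\ot\CP_{\al_1}$, this formula continues all
the functions $\tilde F_f$ upwards in steps of $ib$, and preserves their decay.
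For $\Im\ka\ge Q/2$ the $\cosh$ contributes simple poles at
$s+i(\frac Q2+mb^{-1})$, $m\ge0$. These are the points \eqref{poles} with labels
$(0,m)$. A pole of $\tilde F_{Ef}$ with label $(n,m)$ contributes one with label
$(n+1,m)$. By induction $\tilde F_f$ has the required poles and decay in the
upper half plane.

The rest follows by symmetry. The kernel \eqref{kernel} is invariant under
\[
(x_3,x_2,x_1;\al_2,\al_1)\mapsto(-x_3,-x_1,-x_2;\al_1,\al_2).
\]
Hence $J\,\Pi_{21}=\Pi_{12}\,\hat J$, where $\hat J(f_2\ot f_1)=Jf_1\ot Jf_2$ and
the subscript $12$ refers to $\CP_{\al_1}\ot\CP_{\al_2}$. This gives the
continuation of $\tilde F_f$ to the lower half plane, so $F_f\in\CP_{\al_3}$.
Moreover $\hat J\,\pi_{21}(F)=-\pi_{12}(E)\,\hat J$ by \eqref{rep}, and therefore
\[
\Pi_{21}\,\pi_{21}(F)=-J\,\Pi_{12}\,\pi_{12}(E)\,\hat J
=-J\,\pi_{\al_3}(E)\,J\,\Pi_{21}=\pi_{\al_3}(F)\,\Pi_{21}.\qedhere
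\]
\end{proof}

\section{Appendix A: The limiting transformation}

This appendix does not use the results of Section 4. Put
\[
\phi_u(s)=S_b(i(u+s))\,S_b(i(u-s)),\qquad
(Uh)(s)=\int_{\BR-i\eta}du\;\phi_u(s)\,h(u)\quad(h\in\CA).
\]
The following statement is due to Kashaev \cite{Ka}; other proofs are in
\cite{FT,SS2}.

\begin{propn}\label{kashaev}
$U$ extends to a unitary operator from $L^2(\BR)$ onto $L^2(\BR^+,d\mu)$.
\end{propn}

We use two consequences of (S2), in which $\la(s)=2\cosh2\pi bs$:
\begin{align}
\phi_{u-ib/2}(s\mp\hb)&=2i\sinh\pi b(u\pm s)\;\phi_u(s),\label{half}\\
\phi_{u-ib}(s)&=(\la(s)-\la(u))\,\phi_u(s).\label{full}
\end{align}

\subsection{Isometry}

Let $u,u'\in\BR-i\eta$ and $\xi=u+u'$. The function
\[
G(s)=\sinh(2\pi s/b)\;\phi_{u-ib/2}(s)\,\phi_{u'-ib/2}(s)
\]
is odd, and holomorphic for $|\Im s|\le b/2$. We have
\[
\sinh\pi b(u+s)\sinh\pi b(u'+s)-\sinh\pi b(u-s)\sinh\pi b(u'-s)
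=\sinh(\pi b\xi)\sinh(2\pi bs),
\]
so \eqref{half} produces the measure \eqref{mu}:
\[
G(s-\hb)-G(s+\hb)=\sinh(\pi b\xi)\;\phi_u(s)\,\phi_{u'}(s)\,\frac{d\mu}{ds}.
\]
Cauchy's theorem for the rectangle with corners $\pm\La\pm\frac{ib}2$ gives
\begin{equation}\label{CD}
\int_0^\La d\mu\;\phi_u\,\phi_{u'}
=\frac1{i\sinh\pi b\xi}\int_{-b/2}^{b/2}dy\;G(\La+iy).
\end{equation}
Here $|\sinh\pi b\xi|\ge\sin2\pi b\eta>0$. If $|\Re u|,|\Re u'|\le\La/2$, then
(S4) shows that on the segment of integration
\[
G(s)=\tfrac12e^{2\pi is\xi}\bigl(1+O(e^{-\pi b\La/2})\bigr),
\]
uniformly in $u,u'$. The leading term contributes
$e^{2\pi i\La\xi}/(2\pi i\xi)$ to \eqref{CD}. Since $\Im\xi=-2\eta$, we get
\begin{equation}\label{CDas}
\int_0^\La d\mu\;\phi_u\,\phi_{u'}
=\int_{-\infty}^\La ds\;e^{2\pi is(u+u')}+O\bigl(e^{(4\pi\eta-\pi b/2)\La}\bigr).
\end{equation}
The error tends to zero by \eqref{eta}. For the remaining $u,u'$, both integrals
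in \eqref{CDas} are $O(e^{C(\La+|u|+|u'|)})$, again by (S4).

Suppose first that $h\in\CA$ has Gaussian decay. Integrate \eqref{CDas} against
$h(u)\overline{h(-\bar u')}$. The remaining $u,u'$ contribute $o(1)$ as
$\La\to\infty$. Since $\overline{\phi_u(s)}=\phi_{-\bar u}(s)$ for real $s$, the
result is
\[
\int_0^\La d\mu\;|Uh|^2=\int_{-\infty}^\La ds\;|\tilde h(-s)|^2+o(1).
\]
By Plancherel's theorem $\|Uh\|=\|h\|$. For general $h\in\CA$ the functions
$h_n=e^{-u^2/n}h$ converge to $h$ in $L^2(\BR)$, and $Uh_n\to Uh$ pointwise. So
$U$ is isometric on all of $\CA$.

\subsection{Surjectivity}

It remains to show that the range is dense. For $b/4<\tau<b/2$ let
\[
p(u)=\sinh\frac{\pi(u+i\tau)}b\,\cosh\frac{\pi u}b,\qquad
r(u)=\frac{\phi_u(s)}{p(u)\,\phi_u(i\tau)},\qquad
h_\tau(u)=\frac1{p(u)\,\phi_{u-ib}(i\tau)} .
\]
The function $p$ is $ib$-periodic, so \eqref{full} gives
\begin{equation}\label{tele}
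r(u-ib)-r(u)=(\la(s)-\la(i\tau))\,\phi_u(s)\,h_\tau(u).
\end{equation}
In the strip $-b-\eta\le\Im u\le0$ the zeros of $p$ are $-i\tau$ and $-ib/2$,
both simple. There $\phi_u(i\tau)$ has no zeros, and its only pole is a simple
one at $-i\tau$. By (S4), $h_\tau=O(e^{-\pi Q|u|})$ for $-\eta\le\Im u\le0$, and
$r=O(e^{-2\pi|u|/b})$ at infinity. Hence $h_\tau\in\CA$, and the only pole of
$r$ between $\BR-i\eta$ and $\BR-i(\eta+b)$ is a simple one at $-ib/2$.
Integrating \eqref{tele} over $\BR-i\eta$, we obtain
\[
(Uh_\tau)(s)=c_\tau\,\frac{|S_b(\frac b2+is)|^2}{\la(s)-2\cos2\pi b\tau},
\]
where $c_\tau\ne0$ does not depend on $s$.

Let $\psi\in L^2(\BR^+,d\mu)$ be orthogonal to the range of $U$, and consider
\[
z\mapsto\int_0^\infty d\mu(s)\;\frac{\psi(s)\,|S_b(\frac b2+is)|^2}{\la(s)-z},
\qquad z\in\BC\setminus[2,\infty).
\]
The integral converges absolutely because $Uh_\tau\in L^2(\BR^+,d\mu)$. It is
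holomorphic in $z$ and vanishes on a subinterval of $(-2,2)$, so it vanishes
identically. As $\la$ maps $(0,\infty)$ bijectively onto $(2,\infty)$, the
Stieltjes inversion formula gives $\psi(s)|S_b(\frac b2+is)|^2=0$ almost
everywhere. By (S1), $\psi=0$. This proves Proposition \ref{kashaev}.\qed

\section{Appendix B: Special functions}

The double sine function is given for $0<\Re z<Q$ by
\[
\log S_b(z)=\int_0^\infty\frac{dt}t\,
\Bigl(\frac{\sinh((Q-2z)t)}{2\sinh(bt)\sinh(t/b)}-\frac{Q-2z}{2t}\Bigr).
\]
The following standard properties are proved in \cite[Section III A]{R1}, in
whose notation $S_b(z)=G(b,b^{-1};iz-iQ/2)$.
\begin{itemize}
\item[(S1)] \emph{Analyticity.} $S_b$ is meromorphic in $\BC$. Its poles are
$-nb-mb^{-1}$ and its zeros are $Q+nb+mb^{-1}$, where $n,m\in\BZ^{\ge0}$. Near
$z=0$ one has $S_b(z)=\frac1{2\pi z}+O(1)$.
\item[(S2)] \emph{Functional equations.}
$S_b(z+b^{\pm1})=2\sin(\pi b^{\pm1}z)\,S_b(z)$.
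\item[(S3)] \emph{Reflection.} $S_b(z)S_b(Q-z)=1$ and
$\overline{S_b(z)}=S_b(\bar z)$. In particular $|S_b|=1$ on $\frac Q2+i\BR$.
\item[(S4)] \emph{Asymptotic behavior.} Let $\gamma=(b^2+b^{-2})/12$. As
$\Im z\to\pm\infty$, uniformly for bounded $\Re z$,
\[
S_b(z)=e^{\mp\frac{\pi i}2\left((z-Q/2)^2-\gamma\right)}
\bigl(1+O(e^{-\pi b|\Im z|})\bigr).
\]
In particular $|S_b(z)|\sim e^{\pi(\Re z-Q/2)|\Im z|}$.
\end{itemize}
The second equality in \eqref{mu} follows from (S2) and (S3). The function used
in Section 2 is
\begin{equation}\label{gdef}
g(x)=e^{-\frac{\pi i}2(x^2+\gamma)}\,S_b(\tfrac Q2-ix).
\end{equation}
By (S1) and (S3) it has no zeros or poles for $|\Im x|<Q/2$ and has modulus one
on $\BR$. Its functional equation is (S2). By (S4), $g(x)\to1$ as
$\Re x\to-\infty$ and $g(x)\sim e^{-\pi i(x^2+\gamma)}$ as $\Re x\to+\infty$,
which gives the bound in \eqref{g}.

\end{document}
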